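# Weighing Timed Regular Languages by Rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asarin, Degorre, Dima and Jacobo Inclán recently proved that the bandwidth of a timed automaton in standard form is governed by the best reward-to-cost ratio $\alpha$ of a finite graph. The automaton is meager if $\alpha=0$, obese if $\alpha=\infty$, and otherwise has bandwidth $\approx\alpha\log(1/\varepsilon)$. We give a short, elementary proof of all three cases. The upper bound comes from rounding a run to integer dates in finitely many ways and applying the pigeonhole principle. A single averaging construction gives both lower bounds. The error term improves from $o(\log(1/\varepsilon))$ to $O(\log\log(1/\varepsilon))$.

**Keywords:** timed automata · bandwidth · entropy · digitization

## 1 Introduction

The information content of a timed language can be measured per event [2] or per time unit [11]. The second measure, called *bandwidth*, depends on the precision $\varepsilon$ with which dates are observed. According to [5], a timed regular language behaves in one of three ways as $\varepsilon\to0$:

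- **meager**, with bandwidth $O(1)$;
- **normal**, with bandwidth $\Theta(\log(1/\varepsilon))$;
- **obese**, with bandwidth $\Theta(1/\varepsilon)$.

The leading coefficient was computed in [6] for deterministic meager automata and in [7] for obese ones. The normal case was settled in [8]. That paper associates a finite graph with the automaton, and its main theorem says that the best reward-to-cost ratio of this graph determines the class and, in the normal case, equals the coefficient.

The hard part of the proof in [8] is the upper bound. Runs are factorized by Simon's theorem [14] and by Lyapunov functions coming from Puri's theory [13]. Almost conservative factors are approximated by conservative ones, instantaneous loops are removed using an auxiliary semigroup, and four successive $\varepsilon$-nets are built. The obese case also relies on the classification theorem of [5].

We prove the same theorem without these tools. We round the dates of a run to integers with $N+1$ different offsets, where $N\approx1/\varepsilon$, and watch the resulting runs side by side. Together they have finitely many configurations, so all but a bounded number of steps can be grouped into *exact* loops. On such a loop, grouping the rounded runs that meet gives a cycle of the graph directly. For the lower bound, a counting lemma replaces the geometric analysis of the pseudo-distance. It is precise enough to cover the obese case, so the trichotomy of [5] for standard-form automata is obtained as a consequence. Only textbook facts about clock regions are used without proof.

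The graph and the theorem are due to [8]. So is the plan of the lower bound, which iterates an optimal cycle, perturbs its free transitions one at a time, and occasionally takes a resetting cycle. Rounding with an offset is the digitization of Henzinger, Manna and Pnueli [10]. Runs through vertices of regions, and convex combinations of them, go back to [13] and to the corner-point abstraction [9]. Degrees of freedom per event were counted in [4]. Our grouping of runs is analogous to the decomposition–separation theorem for non-homogeneous Markov chains [15], which we do not use.

Sect. 2 fixes notation. Sect. 3 defines the bandwidth and gives two ways to estimate it. Sect. 4 states and proves the theorem, and Sect. 5 concludes. The routine proof of Lemma 1 is in the appendix.

## 2 Background

### 2.1 Timed words, languages and automata

A *timed word* over a finite alphabet $\Sigma$ is a sequence $(a_1,t_1)\dots(a_n,t_n)$ of events with $a_i\in\Sigma$ and $0\le t_1\le\dots\le t_n$. Its *timing* is $(t_1,\dots,t_n)$ and its *duration* is $t_n$. For a set $L$ of timed words, $L_T$ consists of those of duration at most $T$.

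A *timed automaton* [1] has finite sets $Q$ of locations, $X$ of clocks and $\Delta$ of edges. A *constraint* is a conjunction of conditions $x\sim b$ and $x\sim y+b$, with $x,y\in X$, $b\in\mathbb N$ and ${\sim}\in\{<,\le,>,\ge\}$. Each location $q$ has starting, initial and final constraints $S(q)$, $I(q)$, $F(q)$. An edge $\delta=(p,q,a,\mathfrak g,\mathfrak r)$ has a label $a$, a guard $\mathfrak g$ and a set $\mathfrak r$ of clocks to reset. It allows a step from the state $(p,\mathbf x)$ to the state $(q,\mathbf y)$ with delay $\tau\ge0$ if

$$\mathbf x\models S(p),\qquad \mathbf x+\tau\models\mathfrak g,\qquad \mathbf y=(\mathbf x+\tau)[\mathfrak r]\models S(q).$$

A *run* along a path $\delta_1\dots\delta_n$ is a sequence of consecutive steps. It is *accepting* if its first state satisfies $I$ and its last state satisfies $F$. The labels and dates of the accepting runs form the language of the automaton. *Closed runs* are defined like runs, with all inequalities in guards and starting constraints made non-strict.

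We describe a run, closed or not, by its *dates*. These are the starting date $t_0$, the dates $t_1,\dots,t_n$ of its steps, and one date $t_0-\mathbf x(x)$ for each clock $x$, where $\mathbf x$ is the first clock vector. The latter is regarded as the date of a reset of $x$ before the run. Shifting all dates by a constant describes the same run, and by default $t_0=0$. Delays and clock values are differences of dates. Convex combinations of runs along a path are taken date by date.

### 2.2 Regions, standard form and orbit graphs

A *region* is a class of clock vectors that agree on integer parts, on which fractional parts vanish, and on the order of fractional parts. We use three standard facts (see [1,13]). Every constraint defines a union of regions. Region equivalence is a time-abstract bisimulation. The closure of a region is a simplex whose vertices are exactly its integer points.

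The *standard-form automata* (SFA) of [7,8] are obtained by adding a heartbeat clock and splitting locations into regions. We need only the following properties.

**Definition 1.** In an SFA:

1. each $S(q)$ is a non-empty bounded region, and all states in $\{q\}\times S(q)$ are reachable from an initial state and co-reachable to a final one;
2. for each edge $\delta$ from $p$ to $q$, the set of $\delta$-successors of $S(p)$ is exactly $S(q)$;
3. there is a clock $h$ such that all guards imply $h\le1$, and the guards of the edges resetting $h$ imply $h=1$.

The *cost* $c(\pi)$ of a path is the number of its edges that reset $h$, and $|\pi|$ is its number of edges. Let $V(q)$ be the vertex set of the closure of $S(q)$. For a path $\pi$ from $p$ to $q$, the *orbit graph* $\gamma(\pi)\subseteq V(p)\times V(q)$ consists of the pairs joined by a closed run along $\pi$.

**Lemma 1.** *In an SFA the following hold.*

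- **(a) Duration.** *The duration of a run along $\pi$ differs from $c(\pi)$ by at most $1$.*
- **(b) Convexity.** *A convex combination of closed runs along a path is a closed run. The average of a closed run and a run is a run.*
- **(c) Rounding.** *For any real $\xi$, replacing every date $t$ of a run by $\lfloor t-\xi\rfloor$ gives a closed run along the same path that visits only vertices.*
- **(d) Extension.** *Every path carries a run. For each location $q$ there are paths $\mu,\nu$ such that every state in $\{q\}\times S(q)$ is reached from an initial state along $\mu$ and leads to a final state along $\nu$.*

### 2.3 Reward-to-cost ratio

Consider a finite directed multigraph whose edges have a reward $r$ and a cost $c$ in $\{0,1\}$, added up along paths. Its *maximal ratio* $\alpha$ is the largest value of $r(\pi)/c(\pi)$ over simple cycles of positive reward, where $r/0=\infty$. If there is no such cycle, $\alpha=0$. Every cycle decomposes into simple ones, so

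$$r(\pi)\le\alpha\, c(\pi)\quad\text{for every cycle }\pi,\text{ provided }\alpha<\infty.\tag{1}$$

## 3 Measuring timed regular languages

### 3.1 Pseudo-distance and bandwidth

The pseudo-distance $d(w,w')$ of [3] is the least $\eta\in[0,\infty]$ such that every event of either word is within time $\eta$ of an event with the same letter in the other word. It satisfies the triangle inequality.

Let $W$ be a set of timed words, and take logarithms in base 2. Following [12], the *capacity* $\mathcal C_\varepsilon(W)$ is the logarithm of the largest size of a subset of $W$ with pairwise distances $>\varepsilon$. The *entropy* $\mathcal H_\varepsilon(W)$ is the logarithm of the least number of closed $\varepsilon$-balls, centered at arbitrary timed words, that cover $W$. The two *bandwidths* of a language are

$$\mathcal{BH}_\varepsilon(L)=\limsup_{T\to\infty}\frac{\mathcal H_\varepsilon(L_T)}T,\qquad \mathcal{BC}_\varepsilon(L)=\limsup_{T\to\infty}\frac{\mathcal C_\varepsilon(L_T)}T.$$

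The balls around a maximal separated subset cover $W$, so $\mathcal{BH}_\varepsilon\le\mathcal{BC}_\varepsilon$. It therefore suffices to bound $\mathcal{BH}_\varepsilon$ from below and $\mathcal{BC}_\varepsilon$ from above.

### 3.2 Two counting estimates

Words with distant timings may be close for $d$, which ignores the multiplicity of nearby events. The next lemma shows that this loses at most two bits per event.

**Lemma 2.** *Let $W$ be a finite set of words with $n$ events each. Suppose that the timings of any two of them differ by more than $4\varepsilon$ in some coordinate. Then $\mathcal H_\varepsilon(W)\ge\log\#W-2n$.*

*Proof.* We show that an $\varepsilon$-ball contains at most $4^n$ words of $W$. Fix one such word, with timing $(s_1,\dots,s_n)$. Any word of $W$ in the ball, with timing $(t_1,\dots,t_n)$, is within $2\varepsilon$ of it. So for each $i$ there is a least $j(i)$ with $|t_i-s_{j(i)}|\le2\varepsilon$. This is also the least $j$ with $s_j\ge t_i-2\varepsilon$, so $j(\cdot)$ is non-decreasing. Two words with the same map $j(\cdot)$ have timings within $4\varepsilon$, and hence coincide. There are $\binom{2n-1}{n}\le4^n$ non-decreasing maps. ∎

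For upper bounds, put $N=\lceil1/\varepsilon\rceil$ and define the *footprint* of a word as the set of its pairs $(a_i,\lfloor Nt_i\rfloor)$. Words with equal footprints are within distance $\varepsilon$, so

$$\mathcal C_\varepsilon(W)\le\log\#\{\text{footprints of words of }W\}.\tag{2}$$

Words of duration at most $T$ have at most $2^{(NT+1)\#\Sigma}$ footprints. Thus every language satisfies

$$\mathcal{BC}_\varepsilon(L)\le\lceil1/\varepsilon\rceil\cdot\#\Sigma.\tag{3}$$

## 4 Bandwidth computation

### 4.1 Informal discussion

Consider this example from [8]. An automaton repeats three edges: $a$ with guard $x<1$; then $c$ with guard $x<1$, resetting $x$; then $b$ with guard $h=1$, resetting $h$. Both $a$ and $c$ can be freely timed at every turn, yet the coefficient is $1$ and not $2$.

To see why, cut $[0,1)$ into $N$ cells and record the cell containing the fractional part of each date. Consecutive events $c$ are less than one time unit apart, so their fractional parts decrease. Hence $c$ changes cell fewer than $N$ times in the entire run, while $a$ can choose a new cell at every turn.

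We will show that in general a run of duration $T$ chooses a new cell at most $\alpha T$ times, up to a constant depending on $N$. This constant is harmless, because $T$ tends to infinity first.

### 4.2 The refined graph and the theorem

Fix an SFA with language $L$. The following definition and construction are those of [8].

**Definition 2.** A *recurrent face list* for $q$ is a non-empty list $\ell=(\ell_1,\dots,\ell_k)$ of disjoint non-empty subsets of $V(q)$ such that some cycle $\sigma$ at $q$ has $\ell_i\times\ell_i\subseteq\gamma(\sigma)$ for all $i$. We call $\sigma$ a *resetting cycle* for $(q,\ell)$.

**Construction 1.** The nodes of the *refined graph* $G$ are the pairs $(q,\ell)$ with $\ell$ a recurrent face list for $q$. An edge $\delta$ from $p$ to $q$ gives an edge $(p,\ell)\to(q,\ell')$ of $G$ if the two lists have equal length and, for every $i$,

- each vertex of $\ell_i$ has a $\gamma(\delta)$-successor in $\ell'_i$;
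- each vertex of $\ell'_i$ has a $\gamma(\delta)$-predecessor in $\ell_i$.

This edge has cost $c(\delta)$. It has reward $1$ if, for some $i$ and some $v\in\ell_i$, all delays in a non-empty open interval give closed steps along $\delta$ from $v$ into $\operatorname{conv}\ell'_i$. Otherwise it has reward $0$.

*Remark.* In [8] the reward is written with the guard itself, while the proofs use closed runs. The two readings agree for guards without constraints $x\sim y+b$, since a non-strict bound on a clock that holds on an open interval of delays holds strictly there. In an SFA, any constraint $x\sim y+b$ in a guard holds throughout the source region, so it can be deleted without changing runs or closed runs.

**Theorem 1.** *Let $\alpha$ be the maximal ratio of $G$. As $\varepsilon\to0$:*

- *if $\alpha=0$, in particular if $G$ is acyclic, both bandwidths are $O(1)$ and the automaton is meager;*
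- *if $\alpha=\infty$, both bandwidths are $\Theta(1/\varepsilon)$ and the automaton is obese;*
- *otherwise the automaton is normal, and*

$$\alpha\log\tfrac1\varepsilon-\alpha\log\log\tfrac1\varepsilon-O(1)\;\le\;\mathcal{BH}_\varepsilon(L)\;\le\;\mathcal{BC}_\varepsilon(L)\;\le\;\alpha\log\tfrac1\varepsilon+O(1).$$

This is the main theorem of [8], with a sharper lower estimate in the last case.

### 4.3 Lower bound: averaging forks

Choose $\kappa>0$ such that, for each edge of $G$ of reward $1$, the interval witnessing the reward contains two delays differing by $\kappa$. Let $\pi$ be a cycle of $G$ at $(q,\ell)$, not necessarily simple, with reward $r\ge1$. We also write $\pi$ for the underlying path of the automaton. Let $\sigma$ be a resetting cycle for $(q,\ell)$.

**Lemma 3 (Forks).** *If the $p$-th edge of $\pi$ has reward $1$, there are two closed runs along $\pi\sigma$, both starting and ending at one and the same vertex, that agree before step $p$ and whose dates $t_p$ differ by $\kappa$.*

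*Proof.* Let the index $i$ and the vertex $v'$ witness the reward. Following predecessors through the $i$-th sets of the lists, we get a closed run along the first $p-1$ edges from some $v\in\ell_i$ to $v'$. Extend it by two witnessing delays that differ by $\kappa$.

Both extensions land in the convex hull of the $i$-th set. Each vertex of an $i$-th set has a successor in the next $i$-th set, so by convexity each point of one hull has a successor in the next hull. Both runs can thus be continued to the end of $\pi$, arriving in $\operatorname{conv}\ell_i$. Finally, $\sigma$ leads to $v$ from every vertex of $\ell_i$, and so from every point of $\operatorname{conv}\ell_i$. ∎

**Lemma 4.** *For every integer $m\ge1$ with $9rm\varepsilon\le\kappa$,*

$$\mathcal{BH}_\varepsilon(L)\ge\frac{r\log m-2|\pi\sigma|}{c(\pi\sigma)+1}.$$

*Proof.* Let $p_1<\dots<p_r$ be the positions of reward $1$ in $\pi$. Let $\rho_k,\rho'_k$ be the runs given by Lemma 3 for $p_k$, looping at the vertex $v_k$. For $u\in\{1,\dots,m\}^r$, set

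$$\rho^u=\frac1r\sum_{k=1}^r\Big(\big(1-\tfrac{u_k}m\big)\rho_k+\tfrac{u_k}m\,\rho'_k\Big).$$

This is a closed run along $\pi\sigma$ that starts and ends at $\frac1r\sum_kv_k$, whatever $u$ is.

Suppose that $u$ and $u'$ first differ at index $k$. For $l>k$, the runs $\rho_l$ and $\rho'_l$ have the same date at position $p_k$. So only the $k$-th term contributes to the difference between $\rho^u$ and $\rho^{u'}$ at that position, and this difference is at least $\kappa/(rm)\ge9\varepsilon$ in absolute value.

Concatenate $n$ such loops in all possible ways. We get $m^{rn}$ closed runs along $(\pi\sigma)^n$. Any two of them differ by at least $9\varepsilon$ at some date, within the first loop where they disagree. Now average each of them with one fixed run along $(\pi\sigma)^n$, which exists by Lemma 1(d). By Lemma 1(b) the results are runs. They are still more than $4\varepsilon$ apart, and they share their first state and their last state. By Lemma 1(d), a common prefix along $\mu$ and a common suffix along $\nu$ make them accepting.

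We obtain $m^{rn}$ words of $L$, each with $n|\pi\sigma|+|\mu\nu|$ events. By Lemma 1(a), their durations are at most $T_n=n(c(\pi\sigma)+1)+c(\mu\nu)+1$. Lemma 2 gives

$$\mathcal H_\varepsilon(L_{T_n})\ge n\,(r\log m-2|\pi\sigma|)-2|\mu\nu|.$$

Divide by $T_n$ and let $n\to\infty$. ∎

**Proposition 1 (Lower bound).** *If $0<\alpha<\infty$, then $\mathcal{BH}_\varepsilon(L)\ge\alpha\log\frac1\varepsilon-\alpha\log\log\frac1\varepsilon-O(1)$. If $\alpha=\infty$, then $\mathcal{BH}_\varepsilon(L)=\Omega(1/\varepsilon)$.*

*Proof.* Let $\pi$ be a cycle of ratio $\alpha$, with reward $r\ge1$ and cost $c$, and let $\sigma$ be a resetting cycle for its first node. Apply Lemma 4 to $\pi^\theta$. For positive integers $\theta,m$ with $9\theta rm\varepsilon\le\kappa$,

$$\mathcal{BH}_\varepsilon(L)\ge\frac{\theta\,(r\log m-2|\pi|)-2|\sigma|}{\theta c+c(\sigma)+1}.\tag{4}$$

If $c>0$, take $\theta=\lceil\log\frac1\varepsilon\rceil$ and $m=\lfloor\kappa/(9\theta r\varepsilon)\rfloor$. Then $\log m=\log\frac1\varepsilon-\log\log\frac1\varepsilon+O(1)$, which is $O(\theta)$. The right-hand side of (4) is

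$$\frac{r\log m-O(1)}{c+O(1/\theta)}=\alpha\log m-O(1).$$

If $c=0$, take $m=2^{2|\pi|+1}$ and $\theta=\lfloor\kappa/(9rm\varepsilon)\rfloor$. The right-hand side of (4) is at least $(\theta-2|\sigma|)/(c(\sigma)+1)=\Omega(1/\varepsilon)$. ∎

### 4.4 Upper bound: rounding and counting

Assume $\alpha<\infty$, and let $N=\lceil1/\varepsilon\rceil$.

**Definition 3.** A *bundle* along a path $\pi=\delta_1\dots\delta_n$ is a family of $N+1$ closed runs along $\pi$ that visit only vertices. These runs are its *strands*, numbered $0,\dots,N$. The $i$-th *configuration* is $(q_i;v^i_0,\dots,v^i_N)$, where $(q_i,v^i_j)$ is the state of strand $j$ after $i$ steps. A step is a *split* if two strands take it from the same vertex with different delays.

The number $D_N$ of possible configurations is finite. The next lemma is the only point where $G$ enters the upper bound.

**Lemma 5.** *A bundle along $\pi$ has at most $\alpha\,c(\pi)+D_N$ splits. If its first and last configurations coincide, it has at most $\alpha\,c(\pi)$ splits.*

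*Proof.* Suppose first that $n\ge1$ and that configurations $0$ and $n$ coincide. Say that strands $j$ and $j'$ *meet* if $v^i_j=v^i_{j'}$ for some $i$. Let $J_1,\dots,J_k$ be the classes of the transitive closure of this relation, and put

$$\ell^i_s=\{v^i_j: j\in J_s\},\qquad \ell^i=(\ell^i_1,\dots,\ell^i_k).$$

*Each $(q_i,\ell^i)$ is a node of $G$.* The sets $\ell^i_s$ are non-empty. They are disjoint because strands of different classes never meet. Let $\sigma_i=\delta_{i+1}\dots\delta_n\delta_1\dots\delta_i$. Read cyclically from position $i$, strand $j$ is a closed run along $\sigma_i$ from $v^i_j$ to itself. If $j$ and $j'$ meet, follow $j$ up to the meeting and $j'$ afterwards. This gives a closed run along $\sigma_i$ from $v^i_j$ to $v^i_{j'}$. Two strands of one class are linked by a chain of at most $N$ meetings, and every strand meets itself. Hence $\ell^i_s\times\ell^i_s\subseteq\gamma(\sigma_i^N)$ for all $s$.

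*These nodes form a cycle of $G$.* At step $i$, the strands of $J_s$ provide a $\gamma(\delta_i)$-successor in $\ell^i_s$ for each vertex of $\ell^{i-1}_s$, and a predecessor in $\ell^{i-1}_s$ for each vertex of $\ell^i_s$. So $\delta_i$ gives an edge $(q_{i-1},\ell^{i-1})\to(q_i,\ell^i)$. As $\ell^n=\ell^0$, these edges form a cycle, of cost $c(\pi)$.

*Each split has reward $1$.* Two strands that split at step $i$ leave the same vertex, so they belong to the same class $J_s$. Both therefore land in $\ell^i_s$. By convexity, every delay between their two delays leads from that vertex into $\operatorname{conv}\ell^i_s$.

By (1), the number of splits is at most $\alpha\,c(\pi)$.

Now take an arbitrary bundle. As long as two of its configurations coincide, cut out the part between them. The remainder is again a bundle, and each removed part has at most $\alpha$ times its cost in splits. In the end, fewer than $D_N$ steps remain. ∎

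We apply this to an arbitrary run. The *phase* of a date $t$ is $\lfloor Nt\rfloor\bmod N$. After $i$ steps, the *live* dates are $t_i$ and the date of the last reset of each clock. Their differences give the current clock vector, and there are at most $K=\#X+1$ of them. A phase is *live* if some live date has that phase. Step $i$ is *fresh* if the phase of $t_i$ is not live after $i-1$ steps.

**Lemma 6.** *A run of duration at most $T$ has at most $R=\alpha(T+1)+D_N$ fresh steps.*

*Proof.* By Lemma 1(c), the roundings $f_j(t)=\lfloor t-j/N\rfloor$, for $j=0,\dots,N$, turn the run into a bundle. For $0\le j<N$,

$$f_j(t)\ne f_{j+1}(t)\iff t\in\mathbb Z+\big[\tfrac jN,\tfrac{j+1}N\big)\iff t\text{ has phase }j.$$

Suppose that step $i$ is fresh and that $t_i$ has phase $j$. Then $f_j$ and $f_{j+1}$ agree on all dates that are live after $i-1$ steps, including $t_{i-1}$, but disagree on $t_i$. So strands $j$ and $j+1$ take step $i$ from the same vertex with different delays. Thus every fresh step is a split. The path has cost at most $T+1$ by Lemma 1(a), and Lemma 5 concludes. ∎

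It remains to count footprints. The number of steps that are not fresh needs no bound, since they only reuse live phases.

**Proposition 2 (Upper bound).** *If $\alpha<\infty$, then for all $\varepsilon>0$,*

$$\mathcal{BC}_\varepsilon(L)\le\alpha\log\lceil1/\varepsilon\rceil+(\#\Sigma+1)(\#X+1+\alpha)+2.$$

*Proof.* Since $L_T\subseteq L_{\lceil T\rceil}$, it is enough to consider integer $T$. Take a run of duration at most $T$. For each *slot* $[k,k+1)$, with $k=0,\dots,T$, define three sets:

- $A_k$, the phases that are live once all steps of date $<k$ have been taken;
- $B_k$, the phases of the fresh steps in the slot;
- $E_k$, the pairs (letter, phase) of the events in the slot.

The sets $E_k$ determine the footprint. Moreover, $\#A_k\le K$ and $\sum_k\#B_k\le R$.

The only date that a step can make live is its own, and its phase is either live already or fresh. By induction on the steps of the slot,

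$$E_k\subseteq\Sigma\times(A_k\cup B_k),\qquad A_{k+1}\subseteq A_k\cup B_k.\tag{5}$$

We count the possibilities for these sets. There are at most $2^N$ choices of $A_0$. The sequence $(B_k)$ amounts to a set of at most $R$ pairs (slot, phase), so the number of its choices is at most

$$\sum_{s\le R}\binom{N(T+1)}s\le N^R\sum_{s}\binom{N(T+1)}sN^{-s}=N^R\Big(1+\frac1N\Big)^{N(T+1)}\le N^R\,4^{T+1}.$$

Then choose $(E_k,A_{k+1})$ for $k=0,1,\dots$ in turn. By (5), there are at most $2^{(\#\Sigma+1)(K+\#B_k)}$ choices at stage $k$. Altogether, (2) gives

$$\mathcal C_\varepsilon(L_T)\le N+R\log N+2(T+1)+(\#\Sigma+1)\big(K(T+1)+R\big).$$

Divide by $T$ and let $T\to\infty$. Since $R/T\to\alpha$, the claim follows. ∎

*Proof of Theorem 1.* For $\alpha=0$, use Proposition 2. For $\alpha=\infty$, use Proposition 1 and (3). For $0<\alpha<\infty$, use Propositions 1 and 2. ∎

## 5 Conclusions

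### 5.1 Summary

Theorem 1 rests on a correspondence between rewarded edges and splits. A rewarded edge on a cycle of $G$ yields two closed runs that separate and later rejoin (Lemma 3). Conversely, a split in a looping bundle yields a rewarded edge on a cycle of $G$ (Lemma 5). The rest is counting. The graph $G$ is unchanged, so the algorithm of [8] and its complexity analysis apply as they stand.

### 5.2 Perspectives

Two questions are left open here:

- What is the exact second-order term for a given normal automaton? Theorem 1 places it between $-\alpha\log\log(1/\varepsilon)-O(1)$ and $O(1)$.
- Can bundles also simplify the computation of the leading coefficients for meager and obese automata [6,7]?

## Appendix A: Preliminaries

*Proof of Lemma 1.*

(a) The claim is trivial for an empty path. Otherwise, each reset of $h$ lowers it by exactly $1$. So the duration equals $c(\pi)$ plus the last value of $h$ minus its first value, and both values lie in $[0,1]$.

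(b) Every clock value, and every difference of two clock values, is a difference of two dates. The runs along a fixed path are therefore the solutions of a system of inequalities $t-t'<b$ and $t-t'\le b$ between dates, with $b\in\mathbb Z$. The closed runs are the solutions of its non-strict version. These inequalities are linear, which gives both claims.

(c) If $t\le t'+b$ with $b\in\mathbb Z$, then $\lfloor t-\xi\rfloor\le\lfloor t'-\xi\rfloor+b$. So the rounded dates describe a closed run. Its clock vectors are integer points in the closures of the starting regions, and hence are vertices.

(d) Let $\delta$ be an edge from $p$ to $p'$. By Definition 1(2), every point of $S(p')$ has a $\delta$-predecessor in $S(p)$. In particular, some point of $S(p)$ has a $\delta$-successor, and by bisimulation all of them do. So runs can be extended forward and backward along any path.

By Definition 1(1), some path $\mu$ carries a run from an initial state to $q$, and some path $\nu$ carries a run from $q$ to a final state. An initial or final constraint that meets a starting region contains it. Extending any state of $\{q\}\times S(q)$ backward along $\mu$ therefore reaches an initial state, and extending it forward along $\nu$ reaches a final one. ∎
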